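\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\large\bf SINGLE-INDEX PREDICTION IN POLYNOMIAL TIME\\[3pt]
WITH NON-MONOTONE LINKS AND ARBITRARY COVARIATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small
\noindent\textit{Abstract:} Existing guarantees that a high-dimensional single-index model can be fitted in polynomial time require a monotone link function or a special covariate distribution, usually Gaussian. We remove both requirements. For every $J$ we construct a polynomial-time forecaster that is consistent for every Lipschitz link with at most $J$ monotone pieces, once the sample size exceeds $d^{\max(1,J/2)}$ by a polylogarithmic factor, where $d$ is the dimension. Apart from a bound on the range of the index and a bound on their norm, which enters logarithmically, nothing is assumed of the covariates. They may be degenerate, nonstationary and arbitrarily dependent on the past. In particular, all unimodal and all convex Lipschitz links can be handled with a nearly linear number of observations. The guarantee is stable under misspecification, and it extends to discontinuous links when the index has a bounded density. The exponent is optimal: unconditionally for $J\le2$, and under the standard hardness conjecture for noisy $J$-XOR for $J\ge3$. For low-degree polynomial tests it cannot be improved even under a Gaussian design.

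\medskip
\noindent\textit{Key words and phrases:} B-spline, calibration, computational-statistical gap, dimension reduction, distribution-free, misspecification, nonstationary time series.
\end{quotation}

\section{Introduction}

Let $\{X_t,Y_t\}_{t=1}^n$ be observations with $X_t\in\mathbb R^d$, and let $m_t$ be the conditional mean of $Y_t$ given $X_t$ and the past. The single-index model states that
\begin{equation}\label{model}
m_t=g(X_t^T\theta),
\end{equation}
for an unknown unit vector $\theta$ and an unknown link function $g$. For fixed $d$ its theory is well developed; see Ichimura (1993), H\"ardle, Hall and Ichimura (1993), Hristache, Juditsky and Spokoiny (2001), and Xia, Tong, Li and Zhu (2002). Wang and Yang (2007) regarded (\ref{model}) as an approximation to be used for prediction, allowed weakly dependent data, and sought a method that is both fast and reliable. Their theorems concern the global minimizer of a nonconvex spline criterion, with $d$ fixed. Their program is a local search, which did well in simulations with $d$ in the hundreds. This leaves a basic question. When can a single-index model with unknown link be fitted by a polynomial-time algorithm, and from how many observations?

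The known answers fall into two groups, as the review in Rajaraman and Han (2026) makes clear. If $g$ is monotone, the Isotron of Kalai and Sastry (2009) and its refinements succeed under any bounded design; see Kakade, Kalai, Kanade and Shamir (2011), Gollakota, Gopalan, Klivans and Stavropoulos (2023), and Hu, Tian and Yang (2024). If $g$ is not monotone, the results rest on the form of the design. For Gaussian covariates, Dudeja and Hsu (2018) and Ben Arous, Gheissari and Jagannath (2021) gave guarantees in terms of the Hermite expansion of the link. Damian, Pillaud-Vivien, Lee and Bruna (2024) then identified the sample size $d^{\max(1,k^*/2)}$, where $k^*$ is their generative exponent. Outside these two groups one can approximate $g$ by a polynomial, as in Shalev-Shwartz, Shamir and Sridharan (2011), but the exponent of the cost then grows with the required accuracy. We know of no earlier polynomial guarantee that covers even all unimodal links under a general design.

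In this paper we show that the answer is governed by the number $J$ of monotone pieces of $g$. Suppose that (\ref{model}) holds with a bounded index and $J$ bounded derivatives of $g$. Our forecasts $P_t$ then satisfy, up to logarithmic factors,
\[
\frac1n\sum_{t=1}^nE(P_t-m_t)^2\lesssim\left(\frac{d^{\max(1,J/2)}}{n}\right)^{1/2}.
\]
For a link that is only Lipschitz, the outer exponent $1/2$ becomes $1/(J+1)$. No independence, stationarity, mixing or nondegeneracy of the covariates is needed. Theorem \ref{thm:upper} also covers misspecified models and discontinuous links. Theorem \ref{thm:lower} shows that the power of $d$ cannot be lowered, under a standard conjecture when $J\ge3$. Its Gaussian part indicates that, over this class of links, an arbitrary design costs no more powers of $d$ than the Gaussian one.

The proof has two steps. First, a forecast is accurate if its errors are uncorrelated with the powers $(X_t^T\theta)^j$, $j\le J$, on every upper range of its own values. For $J=1$ this is the argument behind the Isotron, made explicit by Gollakota et al.\ (2023) and Hu et al.\ (2024), where the test function is the index minus $g^{-1}(P_t)$. We use instead the polynomial whose roots are the points at which $g$ crosses the level $P_t$. The property required of the forecast is a form of multicalibration (H\'ebert-Johnson, Kim, Reingold and Rothblum (2018)). Its general relation to accuracy was studied by Globus-Harris, Harrison, Kearns, Roth and Sorrell (2023) and by Noarov and Roth (2026).

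Second, we obtain this property from about $d^{J/2}$ observations, although the polynomials of degree $J$ form a space of dimension about $d^J$. The forecast is a root of a piecewise linear function, as in the defensive forecasting of Vovk, Takemura and Shafer (2005); see also Farina and Perdomo (2026). That function comes from a matrix exponential potential, as in Hazan, Kale and Shalev-Shwartz (2012), with a normalization that grows with the data. Goranci, Kyng, Probst Gutenberg, Zhao and Z\"ocklein (2026) use a similar normalization for online sparsification. For odd $J$ we start from the Cauchy--Schwarz device of Coja-Oghlan, Goerdt and Lanka (2007) and Barak and Moitra (2016). Abascal, Guruswami and Kothari (2021) carried it out for arbitrary fixed XOR constraints with random signs. Here it has to work for arbitrary real vectors that may depend on past responses, and this is the main technical point of the paper.

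Section 2 describes the setting, the forecaster and the main results. Section 3 treats the computation. Examples are given in Section 4, an application to time series in Section 5, and conclusions in Section 6. The remaining proofs are in the Appendix.

\section{The Method and Main Results}

\subsection{The model and the class of links}

The data are attached to a filtration $\{\F_t\}$. At time $t$ the forecaster sees $X_t$, issues $P_t$, and then sees $Y_t$.

\head{Assumption A1:} \textit{$X_t$ is $\F_{t-1}$-measurable, and $Y_t$ is $\F_t$-measurable with values in $[0,1]$.}

\medskip
Put $m_t=E(Y_t\mid\F_{t-1})$. The forecaster is given $n$, an integer $J\ge1$ and a radius $a\ge2$. It is compared with a nonrandom unit vector $\theta$, a measurable function $g:\mathbb R\to[0,1]$ and a number $R\ge1$, none of which it knows.

\head{Assumption A2:} \textit{The interval $[-R,R]$ can be cut at $J-1$ points so that $g$ is monotone on each of the resulting $J$ closed intervals.}

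\medskip
We do not assume (\ref{model}). Let $\mathcal E$ be the event that $\|X_t\|\le a$ and $|X_t^T\theta|\le R$ for all $t\le n$, and define
\begin{equation}\label{delta}
\delta_n=\frac1n\sum_{t=1}^nE\left|m_t-g(X_t^T\theta)\right|+\Pr(\mathcal E^c).
\end{equation}
Thus $\delta_n=0$ in a correctly specified model with bounded covariates. Either of the following two conditions will suffice.

\head{Assumption A3:} \textit{For some integer $1\le\alpha\le J$ and some $L\ge1$, the derivative $g^{(\alpha-1)}$ exists and is Lipschitz on $[-R,R]$, and $R^j|g^{(j)}|\le L$ almost everywhere on $[-R,R]$ for $1\le j\le\alpha$.}

\head{Assumption A4:} \textit{For some $C_f\ge1$ and every $t$, the variable $X_t^T\theta/R$ has a Lebesgue density bounded by $C_f$.}

\subsection{Variable transformation}

Set
\[
k=\max(1,\lfloor J/2\rfloor),\qquad D=\binom{d+k}{k},\qquad \Lambda=n(d+1)a,\qquad \ell=8k\log\Lambda .
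\]
We speak of the \emph{odd case} if $J=2k+1$, that is, if $J$ is odd and at least $3$. Let $\Delta=D\sqrt d$ in the odd case and $\Delta=D$ otherwise. Since $D\le(d+1)^k$,
\[
\Delta\le2^Jd^{\max(1,J/2)}.
\]

Let $\phi(x)\in\mathbb R^D$ list the monomials $(|\beta|!/\beta!)^{1/2}x^\beta$ over the multi-indices with $|\beta|\le k$, and write $\phi_t=\phi(X_t)$. By the multinomial theorem, for every $w\in\mathbb R^d$ and $0\le j\le k$ there is $u_j\in\mathbb R^D$ such that
\begin{equation}\label{uj}
u_j^T\phi(x)=(x^Tw)^j,\qquad\|u_j\|=\|w\|^j .
\end{equation}
Also $\|\phi(x)\|^2=\sum_{j\le k}\|x\|^{2j}$. The covariates are standardized by two nondecreasing sequences of matrices. Starting from $V_0=I_d$ and $\Gamma_0=I_D$, define
\begin{align}
V_t&=V_{t-1}+X_tX_t^T,&\lambda_t&=X_t^TV_t^{-1}X_t,\label{V}\\
\Gamma_t&=\Gamma_{t-1}+\omega_t\phi_t\phi_t^T,&\omega_t&=1\{\phi_t^T\Gamma_{t-1}^{-1}\phi_t>1\}+(D/d)\lambda_t .\label{Gamma}
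\end{align}

Splines are used on the scale of the forecast. Let $N=\lceil\sqrt n\,\rceil$. For $p\in[0,1]$ and $0\le i\le N$, let
\[
B_i(p)=\max(0,1-|Np-i|),\qquad H_i(p)=\sum_{i'\ge i}B_{i'}(p).
\]
These are the linear B-splines with knots $i/N$ and their tail sums. They satisfy $H_0\equiv1$ and $0\le H_i\le1$.

\subsection{Forecasting method}

Fix $i\in\{0,\dots,N\}$, and suppress it in the following notation. The weighted residual at time $t$ is
\[
z_t=(Y_t-P_t)H_i(P_t)\in[-1,1].
\]
In the odd case we also need
\begin{equation}\label{M}
M_t=\sum_{s<t}z_s\,(X_s^TV_t^{-1}X_t)\,\phi_s\phi_s^T,\qquad\psi_t=M_t\Gamma_t^{-1}\phi_t .
\end{equation}
A \emph{monitor} consists of the index $i$ and two sequences of symmetric matrices $Z_t$ and $G_t$. For each $i$ we use the monitors below, the last two only in the odd case:
\[
\begin{array}{lll}
\text{(I}\pm\text{)}&Z_t=\pm\phi_t\phi_t^T,&G_t=\ell^{-1}(n/D)^{1/2}\,\Gamma_t;\\[6pt]
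\text{(II)}&Z_t=\phi_t\psi_t^T+\psi_t\phi_t^T,&G_t=\dfrac{4d}{D}\Gamma_t+\dfrac{D}{4d\ell}\displaystyle\sum_{s\le t}\psi_s\psi_s^T;\\[14pt]
\text{(III)}&Z_t=M_t\otimes\phi_t\phi_t^T,&G_t=(\sqrt d/D)\,\Gamma_t\otimes\Gamma_t .
\end{array}
\]
In every monitor $G_0$ is a positive multiple of the identity and $G_{t-1}\preceq G_t$. Both $Z_t$ and $G_t$ are known as soon as $X_t$ is. Each monitor keeps the sum
\begin{equation}\label{S}
S_t=\sum_{s\le t}\left(z_sZ_s-\tfrac12Z_sG_s^{-1}Z_s\right).
\end{equation}
With $\chi(x)=e^{-x^2/2}\sinh x$, its score at time $t$ is
\begin{equation}\label{score}
c_t=\tr\left\{\exp\big(G_t^{-1/2}S_{t-1}G_t^{-1/2}\big)\,\chi\big(G_t^{-1/2}Z_tG_t^{-1/2}\big)\right\}.
\end{equation}
Let $C_{t,i}$ be the sum of the scores of the monitors with index $i$, and let
\[
F_t(p)=\sum_{i=0}^NC_{t,i}H_i(p).
\]
The forecast is $P_t=0$ if $F_t(0)\le0$. Otherwise $P_t$ is the smallest zero of $F_t$ in $[0,1]$, and $P_t=1$ if there is none.

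\subsection{Main results}

Below, $C_J$ denotes constants that depend only on $J$, and
\[
\rho_n=\left(\Delta\ell^3/n\right)^{1/2}+\delta_n .
\]

\begin{theorem}\label{thm:upper}
The forecasts $P_1,\dots,P_n$ are computed with $(nd^k)^{O(1)}$ operations. Under Assumptions A1 and A2,
\[
\frac1n\sum_{t=1}^nE(P_t-m_t)^2\le
\begin{cases}
C_JL^2\rho_n^{2\alpha/(\alpha+J)}&\text{if Assumption A3 holds},\\[3pt]
C_JC_f\,\rho_n^{1/(J+1)}&\text{if Assumption A4 holds}.
\end{cases}
\]
\end{theorem}

\noindent\textbf{Proof.} The operations are counted in Section 3. For the bounds we use Propositions \ref{prop:cal} and \ref{prop:poly}, stated at the end of this section. We may suppose that $\rho_n\le1$.

Let $\gamma(\nu)=g(R\nu)$ on $[-1,1]$, and let $U_t$ be the point of $[-1,1]$ nearest to $X_t^T\theta/R$. Choose levels $v_i\in(i/N,(i+1)/N)$, $0\le i\le N$, outside the finite set $\mathcal C$ of Proposition \ref{prop:poly}. Then $|p-v_i|\le2/N$ whenever $B_i(p)>0$. Write $q_i=q_{v_i}$ and $q_{-1}=0$, and put
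\[
Q_t=\sum_{i=0}^NB_i(P_t)q_i(U_t)=\sum_{i=0}^NH_i(P_t)(q_i-q_{i-1})(U_t).
\]
This variable is $\F_{t-1}$-measurable, and $|Q_t|\le2^J$. On $\mathcal E$ we expand each $q_i-q_{i-1}$ in monomials. Proposition \ref{prop:cal} with $w=\theta/R$ and Proposition \ref{prop:poly}(b) then give
\[
\sum_t(Y_t-P_t)Q_t\le9(2J+4)2^J(n\Delta\ell^3)^{1/2}.
\]
Off $\mathcal E$ the same sum is at most $2^Jn$. Now consider the identity
\begin{align*}
\sum_iB_i(P_t)\{\gamma(U_t)-v_i\}q_i(U_t)
&=(Y_t-P_t)Q_t+(m_t-Y_t)Q_t+\{\gamma(U_t)-m_t\}Q_t\\
&\quad+\sum_iB_i(P_t)(P_t-v_i)q_i(U_t).
\end{align*}
The second term on the right has mean zero, and the last is at most $2^{J+1}/N$. For the third, note that $n^{-1}\sum_tE|\gamma(U_t)-m_t|\le\delta_n$. Write $\bar E$ for the average $n^{-1}\sum_tE\sum_iB_i(P_t)(\cdot)$, which is an expectation with respect to a probability measure. We have shown that
\begin{equation}\label{key}
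\bar E\left[\{\gamma(U_t)-v_i\}q_i(U_t)\right]\le C_J\rho_n .
\end{equation}

Under Assumption A3, (\ref{key}), Proposition \ref{prop:poly}(c) and Jensen's inequality yield
\[
\bar E\{\gamma(U_t)-v_i\}^2\le\left\{(2L)^{J/\alpha}C_J\rho_n\right\}^{2\alpha/(\alpha+J)}\le C_JL^2\rho_n^{2\alpha/(\alpha+J)}.
\]
The first bound follows, since
\[
\frac1n\sum_tE(P_t-m_t)^2\le3\left[4N^{-2}+\bar E\{\gamma(U_t)-v_i\}^2+\delta_n\right].
\]

Under Assumption A4, we use that $\gamma$ is a sum of $J$ monotone functions, each of total variation at most one. Hence $\int_{-1}^1\osc(\nu,h)\,d\nu\le2Jh$, and $E\osc(U_t,h)\le2JC_fh+\delta_n$. By (\ref{key}) and Proposition \ref{prop:poly}(d),
\[
\frac1n\sum_tE|P_t-m_t|\le2N^{-1}+2JC_fh+2\delta_n+C_Jh^{-J}\rho_n .
\]
Take $h=\rho_n^{1/(J+1)}$ and use $|P_t-m_t|\le1$. \hfill$\Box$

\head{Remark 2.1.} The bounds hold for every admissible $(\theta,g,R)$, so they are oracle inequalities. For instance, $\theta$ and $g$ may be the prediction coefficient and link of Wang and Yang (2007), provided that this link satisfies the assumptions. The radius $a$ enters only through $\log a$, and no eigenvalue of a design matrix enters at all. If the coordinates of $X_t$ have bounded second moments and the index is sub-Gaussian, one may take $a$ of order $n\sqrt d$ and $R$ of order $\sqrt{\log n}$. Then $\Pr(\mathcal E^c)=O(1/n)$, and for a link with bounded derivatives $L$ is polylogarithmic.

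\head{Remark 2.2.} For independent and identically distributed data with regression function $m$, the method gives an ordinary estimator. Let $\hat m_t(x)$ be the forecast that would be issued at time $t$ if $X_t=x$, and let $\hat m=n^{-1}\sum_t\hat m_t$. By Jensen's inequality, $E\{\hat m(X)-m(X)\}^2$ obeys the bounds of Theorem \ref{thm:upper} for a new covariate $X$.

\head{Remark 2.3.} Suppose that $Y_t$ is unbounded, that $g$ and $m_t$ are bounded, and that the errors have uniformly subexponential conditional tails. Truncate $Y_t$ at a suitable multiple of $\log n$ and rescale to $[0,1]$. Truncation changes the conditional mean by $O(1/n)$, so the bounds lose only a factor of order $\log^2n$.

\medskip
The lower bound for $J\ge3$ rests on the following conjecture, which goes back to Feige (2002) and Alekhnovich (2003). Evidence for it is given by Kothari, Mori, O'Donnell and Witmer (2017) and reviewed by Bangachev, Bresler, Tiegel and Vaikuntanathan (2024).

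\head{Noisy $J$-XOR conjecture.} \textit{Let $\sigma$ be uniform on $\{-1,1\}^d$, and let $A_1,\dots,A_n$ be independent uniform $J$-element subsets of $\{1,\dots,d\}$. Given these, the $Y_t$ are independent Bernoulli variables, with mean $1/2$ under the null hypothesis and mean $1/2+\frac14\prod_{j\in A_t}\sigma_j$ under the alternative. If $0<\epsilon<J/2$ and $n=\lfloor d^{J/2-\epsilon}\rfloor$, then no randomized polynomial-time test based on $\{A_t,Y_t\}_{t\le n}$ has power exceeding its size by $1/2$ for all large $d$.}

\begin{theorem}\label{thm:lower}
In each part below, the data are independent and identically distributed and satisfy (\ref{model}) with a known link that does not depend on $d$. In (i) and (ii), Assumptions A1--A3 hold with $\alpha=J$, $\delta_n=0$, $a=2\sqrt{Jd}$, and with $R$ and $L$ depending only on $J$.

(i) For every $J\ge1$ there are a link and a design such that, if $n\le d/2$, every forecaster has $\sup_\theta n^{-1}\sum_tE(P_t-m_t)^2\ge1/32$.

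(ii) Let $J\ge3$ and assume the noisy $J$-XOR conjecture. There are a link and a design such that, if $0<\epsilon<J/2$ and $n=\lfloor d^{J/2-\epsilon}\rfloor$, no polynomial-time forecaster has $\sup_\theta n^{-1}\sum_tE(P_t-m_t)^2\le1/100$ for all large $d$.

(iii) For every $J\ge1$ there is a nonconstant link on $\mathbb R$, with at most $J$ monotone pieces and $J$ bounded derivatives, that has the following property. Let $X_t\sim N(0,I_d)$. Under $\Pr_1$, let $\theta$ be uniform on the sphere and let $Y_t$ be Bernoulli with mean $g(X_t^T\theta)$. Under $\Pr_0$, let the $Y_t$ be fair coins independent of the covariates. Then every statistic $T$ that is a polynomial of degree at most $K$ in the covariates, with arbitrary dependence on the responses, satisfies
\[
(E_1T-E_0T)^2\le\left[\exp\{n(K/d)^{J/2}\}-1\right]\operatorname{Var}_0T .
\]
\end{theorem}

The calculation behind (iii) is that of Damian et al.\ (2024). What it adds is that $J$ monotone pieces suffice to reach the exponent $J/2$.

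Theorem \ref{thm:upper} used two propositions. The first is deterministic and contains the dependence on the dimension. The second is one-dimensional and contains all that we use about the link. For a polynomial $q$, let $\|q\|_1$ be the sum of the absolute values of its coefficients.

\begin{proposition}\label{prop:cal}
Let $Y_t\in[0,1]$ and $\|X_t\|\le a$, $t\le n$, be arbitrary sequences. Let $w$ be any vector with $\|w\|\le1$ and $\max_t|X_t^Tw|\le1$. Then, for $0\le i\le N$ and $0\le j\le J$,
\[
\left|\sum_{t=1}^n(Y_t-P_t)H_i(P_t)(X_t^Tw)^j\right|\le9(n\Delta\ell^3)^{1/2}.
\]
\end{proposition}

\begin{proposition}\label{prop:poly}
Let $-1=\tau_0<\dots<\tau_J=1$, and let $\gamma:[-1,1]\to[0,1]$ be monotone on each $[\tau_{j-1},\tau_j]$. Put $\mathcal C=\{\gamma(\tau_j):0\le j\le J\}$. There are polynomials $q_v$, $v\in[0,2]\setminus\mathcal C$, of degree at most $J$ and with $\|q_v\|_1\le2^J$, such that the following hold for all such $v$ and all $\nu\in[-1,1]$.

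(a) $\{\gamma(\nu)-v\}q_v(\nu)\ge0$.

(b) If $v_0<\dots<v_N$, then $\|q_{v_0}\|_1+\sum_{i\ge1}\|q_{v_i}-q_{v_{i-1}}\|_1\le(2J+4)2^J$.

(c) If $\gamma$ satisfies Assumption A3 with $R=1$, then
\[
\{\gamma(\nu)-v\}q_v(\nu)\ge(2L)^{-J/\alpha}|\gamma(\nu)-v|^{1+J/\alpha}.
\]

(d) Let $0<h\le1$, and let $\osc(\nu,h)$ be the oscillation of $\gamma$ on $(\nu-h,\nu+h)\cap[-1,1]$. Then
\[
|\gamma(\nu)-v|\le\osc(\nu,h)+h^{-J}\{\gamma(\nu)-v\}q_v(\nu).
\]
\end{proposition}

Both propositions and Theorem \ref{thm:lower} are proved in the Appendix.

\section{Implementation}

The forecaster does not search over index vectors, and it needs no starting value or bandwidth.

\begin{lemma}\label{lem:root}
The function $F_t$ is the piecewise linear interpolant of the values $F_t(i/N)=\sum_{i'\le i}C_{t,i'}$. The forecast satisfies
\begin{equation}\label{root}
(y-P_t)F_t(P_t)\le0\qquad\text{for every }y\in[0,1].
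\end{equation}
\end{lemma}

\noindent\textbf{Proof.} The first claim follows from $H_{i'}(i/N)=1\{i'\le i\}$. By the definition of $P_t$ and continuity, one of three cases occurs: $F_t(P_t)=0$; or $P_t=0$ and $F_t(0)\le0$; or $P_t=1$ and $F_t(1)>0$. Each gives (\ref{root}). \hfill$\Box$

\medskip
At each time $t$ one proceeds as follows.

Step 1. \textit{Observe $X_t$. Update $V_t$ and $\Gamma_t$ by (\ref{V}) and (\ref{Gamma}). In the odd case, form $M_t$ and $\psi_t$ for each $i$ by (\ref{M}).}

Step 2. \textit{Compute the score (\ref{score}) of every monitor.}

Step 3. \textit{Scan the partial sums in Lemma \ref{lem:root}, and find $P_t$ by linear interpolation.}

Step 4. \textit{Observe $Y_t$ and update the sums (\ref{S}).}

\head{Remark 3.1.} There are at most $4(N+1)$ monitors. Each needs a bounded number of products and spectral decompositions per step, of matrices of order $D$, or $D^2$ for type (III). Count a spectral decomposition of order $r$ as $O(r^3)$ operations. The total is then $O(n^{3/2}D^6+n^{5/2}D^2)$ in the odd case, and $O(n^{3/2}D^3)$ otherwise. The scores need not be exact: the proof of Lemma \ref{lem:monitor} still works if the right side of (\ref{root}) is replaced by $1/n$.

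\section{Examples}

We suppose here that (\ref{model}) holds, that responses have been rescaled as in Remark 2.3, and that logarithmic factors are ignored.

\head{Example 1.} Unimodal links have $J\le2$, and so do convex and concave links. Theorem \ref{thm:upper} gives the error $(d/n)^{1/3}$ for a Lipschitz link and $(d/n)^{1/2}$ for a link with two bounded derivatives. This includes noisy phase retrieval with an unknown and possibly asymmetric link, under any design with a bounded index. If the index has a bounded density, it also includes the indicator of a slab, with error $(d/n)^{1/6}$. By Theorem \ref{thm:lower}(i), even unlimited computation needs $n$ of order $d$.

\head{Example 2.} The first simulation of Wang and Yang (2007) uses the link $\sqrt2\nu+4\exp(-2\nu^2)$. Its derivative changes sign twice, so $J=3$. In any dimension and under any design with a bounded index, the error is of order at most $(d^{3/2}/n)^{1/2}$.

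\head{Example 3.} Let $g$ be a cubic spline with $N_0$ simple interior knots. Its derivative is a combination of $N_0+3$ quadratic B-splines. By the variation diminishing property (de Boor (2001)), it has at most $N_0+2$ sign changes. So Theorem \ref{thm:upper} applies with $J=N_0+3$ and $\alpha=3$, and the knots need not be known.

\section{An application}

Consider the nonlinear autoregression with exogenous inputs
\[
Y_t=g(X_t^T\theta)+\varepsilon_t,\qquad X_t=(Y_{t-1},\dots,Y_{t-p},\xi_t^T)^T,\qquad E(\varepsilon_t\mid\F_{t-1})=0,
\]
where $Y_t\in[0,1]$. Wang and Yang (2007) used a model of this form for rolling forecasts of river flow. They first removed trends, and their theory calls for stationarity, geometric mixing and a covariate density bounded away from zero.

Theorem \ref{thm:upper} needs none of these conditions. The input $\xi_t$ may be seasonal, trending, discrete or collinear, and it may be chosen by a controller in response to earlier outputs. The errors may be heteroscedastic in any way. Suppose that $\|X_t\|\le a$, that $|X_t^T\theta|\le R$, and that Assumptions A2 and A3 hold. Since $P_t$ is $\F_{t-1}$-measurable, the rolling forecasts satisfy
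\[
\frac1n\sum_{t=1}^nE(Y_t-P_t)^2\le\frac1n\sum_{t=1}^nE\varepsilon_t^2+C_JL^2\left(\frac{\Delta\ell^3}{n}\right)^{\alpha/(\alpha+J)}.
\]
The first term on the right is the error of a forecaster who knows both $\theta$ and $g$.

\section{Conclusion}

Polynomial-time prediction in a single-index model requires neither a monotone link nor a special design. For links with $J$ monotone pieces, about $d^{\max(1,J/2)}$ observations suffice, whatever the dependence in the data. This number is also necessary, conditionally on the noisy XOR conjecture when $J\ge3$.

The results have three limits. The optimality concerns the power of $d$; we do not claim that the rate in $n$ is the best possible in polynomial time. The method predicts without estimating $\theta$, which need not be identifiable under our assumptions. Finally, the guarantees are theoretical, and we have not examined the method numerically.

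\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix}

\subsection{Preliminaries}

We use the Golden--Thompson inequality, $\tr e^{A+B}\le\tr(e^Ae^B)$ for real symmetric $A$ and $B$; see Bhatia (1997), Section IX.3.

\begin{lemma}\label{lem:matrix}
Let $0\prec G'\preceq G$, let $S$ and $Z$ be symmetric, and let $|z|\le1$. Then

(a) $\tr\{G^{-1}(G-G')\}\le\log(\det G/\det G')$;

(b) $\tr\exp(G^{-1/2}SG^{-1/2})\le\tr\exp(G'^{-1/2}SG'^{-1/2})+\log(\det G/\det G')$;

(c) $\tr\exp(S+zZ-Z^2/2)\le\tr e^S+z\tr\{e^S\chi(Z)\}$.
\end{lemma}

\noindent\textbf{Proof.} For (a), apply $1-x\le-\log x$ to the eigenvalues of $G^{-1}G'$.

For (b), put $C=G^{-1/2}G'^{1/2}$ and $A=G'^{-1/2}SG'^{-1/2}$. Then $G^{-1/2}SG^{-1/2}=CAC^T$, and $\|C\|\le1$. Let $e$ be a unit eigenvector of $CAC^T$ and let $f=C^Te$, so that the eigenvalue is $f^TAf$. This number is the mean of a distribution that puts mass $\|f\|^2$ on the spectrum of $A$ and the remaining mass at zero. Jensen's inequality gives
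\[
\exp(f^TAf)\le f^Te^Af+1-\|f\|^2 .
\]
Summing over an orthonormal eigenbasis,
\[
\tr\exp(CAC^T)\le\tr(C^TCe^A)+\tr(I-CC^T)\le\tr e^A+\tr\{G^{-1}(G-G')\}.
\]
Now use (a).

For (c), convexity in $z$ gives $e^{zx}\le\cosh x+z\sinh x$, and $\cosh x\le e^{x^2/2}$. Thus $e^{zx-x^2/2}\le1+z\chi(x)$ for all real $x$, and so $\exp(zZ-Z^2/2)\preceq I+z\chi(Z)$. The Golden--Thompson inequality completes the proof. \hfill$\Box$

\medskip
The next lemma is the recursion familiar from online ridge regression (Vovk (2001), Azoury and Warmuth (2001)). We retain a term that is usually discarded.

\begin{lemma}\label{lem:ridge}
Let $0\prec\Omega_0\preceq\Omega_1\preceq\cdots$, let $\zeta_t$ be vectors, and let $|\kappa_t|\le1$. Put $\eta_t=\sum_{s\le t}\kappa_s\zeta_s$ and $y_t=\Omega_t^{-1}\eta_{t-1}$. Then
\[
\eta_n^T\Omega_n^{-1}\eta_n+\sum_{t=1}^ny_t^T(\Omega_t-\Omega_{t-1})y_t\le2\sum_{t=1}^n\kappa_t\zeta_t^Ty_t+\sum_{t=1}^n\zeta_t^T\Omega_t^{-1}\zeta_t .
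\]
\end{lemma}

\noindent\textbf{Proof.} We have
\[
\eta_{t-1}^T\Omega_{t-1}^{-1}\eta_{t-1}\ge2\eta_{t-1}^Ty_t-y_t^T\Omega_{t-1}y_t=\eta_{t-1}^T\Omega_t^{-1}\eta_{t-1}+y_t^T(\Omega_t-\Omega_{t-1})y_t,
\]
and
\[
\eta_t^T\Omega_t^{-1}\eta_t\le\eta_{t-1}^T\Omega_t^{-1}\eta_{t-1}+2\kappa_t\zeta_t^Ty_t+\zeta_t^T\Omega_t^{-1}\zeta_t .
\]
Combine the two inequalities and sum over $t$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:cal}}

Throughout this subsection $\|X_t\|\le a$ for $t\le n$. Note that $\Lambda\ge4$ and $\ell>11$. Call $u\in\mathbb R^D$ \emph{admissible} if $\|u\|\le1$ and $|u^T\phi_t|\le1$ for all $t\le n$.

\begin{lemma}\label{lem:size}
(a) $\lambda_t\le1$ and $\phi_t^T\Gamma_t^{-1}\phi_t\le1$ for all $t$, and $\sum_t\lambda_t\le d\ell/4$.

(b) $u^T\Gamma_nu\le2D\ell$ for every admissible $u$.

(c) $G_n\preceq e^\ell G_0$ for every monitor.
\end{lemma}

\noindent\textbf{Proof.} Since $V_t\succeq X_tX_t^T$, we have $\lambda_t\le1$. If the indicator in (\ref{Gamma}) is zero, then $\phi_t^T\Gamma_t^{-1}\phi_t\le\phi_t^T\Gamma_{t-1}^{-1}\phi_t\le1$. If it is one, then $\Gamma_t\succeq\phi_t\phi_t^T$, with the same conclusion. Also $\|V_n\|\le1+na^2\le\Lambda^2$. Lemma \ref{lem:matrix}(a) therefore gives $\sum_t\lambda_t\le\log\det V_n\le d\ell/4$. This proves (a).

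Next, $\|\phi_t\|^2\le(1+a^2)^k\le a^{3k}$ and $\omega_t\le2D$. Hence
\[
\|\Gamma_n\|\le1+2nDa^{3k}\le1+2\Lambda^{3k}\le\Lambda^{4k}=e^{\ell/2}.
\]
Each time the indicator equals one, $\det\Gamma_t$ is at least doubled. This happens at most $D\ell/(2\log2)\le3D\ell/4$ times. With (a) we get $\sum_t\omega_t\le D\ell$. So $u^T\Gamma_nu\le1+\sum_t\omega_t\le2D\ell$, which is (b).

The bound on $\|\Gamma_n\|$ proves (c) for types (I$\pm$) and (III). For type (II), the Cauchy--Schwarz inequality gives $|X_s^TV_t^{-1}X_t|\le1$ for $s\le t$, so $\|M_t\|\le na^{3k}$. Also $\|\Gamma_t^{-1}\phi_t\|\le1$, by (a) and $\Gamma_t\succeq I$. Thus $\|\psi_t\|\le na^{3k}$. As $G_0=(4d/D)I$,
\[
\|G_0^{-1}G_n\|\le\|\Gamma_n\|+D^2n^3a^{6k}\le\Lambda^{4k}+\Lambda^{6k}\le e^\ell .\eqno\Box
\]

\begin{lemma}\label{lem:monitor}
For every monitor and every vector $f$ of the corresponding dimension,
\begin{equation}\label{mon}
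\sum_{t=1}^nz_t\,f^TZ_tf\le\frac12\sum_{t=1}^n(Z_tf)^TG_t^{-1}(Z_tf)+\ell\,f^TG_nf .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} For one monitor let $\Psi_t=\tr\exp(G_t^{-1/2}S_tG_t^{-1/2})$. With $\tilde S=G_t^{-1/2}S_{t-1}G_t^{-1/2}$ and $\tilde Z=G_t^{-1/2}Z_tG_t^{-1/2}$, we have
\[
G_t^{-1/2}S_tG_t^{-1/2}=\tilde S+z_t\tilde Z-\tilde Z^2/2 .
\]
Parts (c) and (b) of Lemma \ref{lem:matrix} give
\[
\Psi_t\le\Psi_{t-1}+\log(\det G_t/\det G_{t-1})+z_tc_t .
\]
The sum of $z_tc_t$ over all monitors equals $(Y_t-P_t)F_t(P_t)$, which is at most zero by (\ref{root}). There are at most $8n$ monitors, each of dimension at most $D^2$, and $\Psi_0$ equals the dimension. By Lemma \ref{lem:size}(c), the sum of $\Psi_n$ over all monitors is therefore at most
\[
8nD^2(1+\ell)\le8\Lambda^{2k}e^{\ell/2}=8\Lambda^{6k}\le e^\ell-1 .
\]
In particular $\Psi_n\le e^\ell$ for each monitor. It follows that $S_n\preceq\ell G_n$, which is (\ref{mon}). \hfill$\Box$

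\medskip
From now on we fix $i$. For an admissible $u$ we write $b_t=u^T\phi_t\in[-1,1]$.

\begin{lemma}\label{lem:even}
For every admissible $u$, $\ |\sum_tz_tb_t^2|\le3\ell(nD)^{1/2}$.
\end{lemma}

\noindent\textbf{Proof.} Apply (\ref{mon}) to the monitors (I$\pm$) with $f=u$, and put $\mu=\ell^{-1}(n/D)^{1/2}$. By Lemma \ref{lem:size}, the right side is at most $n/(2\mu)+2\mu D\ell^2=\frac52\ell(nD)^{1/2}$. \hfill$\Box$

\medskip
The next two lemmas concern the odd case. The first bounds the variance term of monitor (III). It is the reason for monitor (II) and for the second summand of $\omega_t$.

\begin{lemma}\label{lem:var}
In the odd case, every admissible $u$ satisfies
\[
W_1:=\sum_{t=1}^n(M_tu)^T\Gamma_t^{-1}(M_tu)\le26\,d\ell^2 .
\]
\end{lemma}

\noindent\textbf{Proof.} Let $W_2=\sum_t(\psi_t^Tu)^2$. We apply Lemma \ref{lem:ridge} with
\[
\Omega_t=\Gamma_t\otimes V_t,\qquad\zeta_t=\phi_t\otimes X_t,\qquad\kappa_t=z_tb_t .
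\]
Then $y_t=\sum_{s<t}z_sb_s(\Gamma_t^{-1}\phi_s)\otimes(V_t^{-1}X_s)$. By (\ref{M}),
\begin{equation}\label{contract}
(I_D\otimes X_t^T)y_t=\Gamma_t^{-1}M_tu,\qquad\zeta_t^Ty_t=\psi_t^Tu .
\end{equation}
Moreover $\zeta_t^T\Omega_t^{-1}\zeta_t\le\lambda_t$.

The increment of $\Omega_t$ has two lower bounds. First,
\[
\Omega_t-\Omega_{t-1}\succeq\Gamma_t\otimes(V_t-V_{t-1})=\Gamma_t\otimes X_tX_t^T .
\]
Second, $\lambda_tV_t\succeq X_tX_t^T$ by the Cauchy--Schwarz inequality, and $\omega_t\ge(D/d)\lambda_t$. Hence
\[
\Omega_t-\Omega_{t-1}\succeq(\Gamma_t-\Gamma_{t-1})\otimes V_t\succeq(D/d)\,\zeta_t\zeta_t^T .
\]
Averaging the two bounds and using (\ref{contract}), we obtain from Lemma \ref{lem:ridge}
\begin{equation}\label{W}
\frac12W_1+\frac{D}{2d}W_2\le2\sum_tz_tb_t\,\psi_t^Tu+d\ell .
\end{equation}

The sum on the right is controlled by monitor (II). There $u^TZ_tu=2b_t\psi_t^Tu$ and $Z_tu=(\psi_t^Tu)\phi_t+b_t\psi_t$. Since $G_t\succeq(4d/D)\Gamma_t$,
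\[
\frac12(Z_tu)^TG_t^{-1}(Z_tu)\le\frac{D}{4d}(\psi_t^Tu)^2+\psi_t^TG_t^{-1}\psi_t .
\]
Since $G_t-G_{t-1}\succeq\{D/(4d\ell)\}\psi_t\psi_t^T$, Lemmas \ref{lem:matrix}(a) and \ref{lem:size}(c) give
\[
\sum_t\psi_t^TG_t^{-1}\psi_t\le\frac{4d\ell}{D}\log\frac{\det G_n}{\det G_0}\le4d\ell^2 .
\]
Finally, $\ell\,u^TG_nu\le8d\ell^2+\{D/(4d)\}W_2$ by Lemma \ref{lem:size}(b). So (\ref{mon}) with $f=u$ reads
\[
2\sum_tz_tb_t\,\psi_t^Tu\le\frac{D}{2d}W_2+12d\ell^2 .
\]
On substituting this in (\ref{W}), the terms in $W_2$ cancel, and $W_1\le24d\ell^2+2d\ell$. \hfill$\Box$

\begin{lemma}\label{lem:odd}
In the odd case, let $u$ be admissible and let $w$ be as in Proposition \ref{prop:cal}. Then
\[
\left|\sum_tz_tb_t^2\,X_t^Tw\right|\le9(n\Delta\ell^3)^{1/2}.
\]
\end{lemma}

\noindent\textbf{Proof.} Apply (\ref{mon}) to monitor (III) with $f=u\otimes u$. Here $f^TZ_tf=b_t^2\,u^TM_tu$ and $Z_tf=b_t(M_tu)\otimes\phi_t$. By Lemmas \ref{lem:size} and \ref{lem:var},
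\begin{equation}\label{T}
\sum_tz_tb_t^2\,u^TM_tu\le\frac{D}{2\sqrt d}W_1+\ell\,\frac{\sqrt d}{D}(2D\ell)^2\le17\Delta\ell^3 .
\end{equation}
Now use Lemma \ref{lem:ridge} with $\Omega_t=V_t$, $\zeta_t=X_t$ and $\kappa_t=z_tb_t^2$. In this case
\[
\zeta_t^Ty_t=\sum_{s<t}z_sb_s^2\,X_s^TV_t^{-1}X_t=u^TM_tu .
\]
By (\ref{T}) and $d\le\Delta$, we get $\eta_n^TV_n^{-1}\eta_n\le34\Delta\ell^3+d\ell\le35\Delta\ell^3$. The sum to be bounded is $w^T\eta_n$, and $w^TV_nw\le1+n\le2n$. The Cauchy--Schwarz inequality gives $(w^T\eta_n)^2\le70n\Delta\ell^3$. \hfill$\Box$

\head{Proof of Proposition \ref{prop:cal}.} The vectors $u_0,\dots,u_k$ in (\ref{uj}) are admissible. If $j\le2k$, write $j=j_1+j_2$ with $j_1,j_2\le k$. The vectors $u_\pm=(u_{j_1}\pm u_{j_2})/2$ are admissible, and
\[
(X_t^Tw)^j=(u_+^T\phi_t)^2-(u_-^T\phi_t)^2 .
\]
Lemma \ref{lem:even} gives the bound $6\ell(nD)^{1/2}\le9(n\Delta\ell^3)^{1/2}$. The only remaining possibility is $j=J=2k+1$. Then $(X_t^Tw)^j=(u_k^T\phi_t)^2X_t^Tw$, and Lemma \ref{lem:odd} applies. \hfill$\Box$

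\subsection{Proof of Proposition \ref{prop:poly}}

For $v\notin\mathcal C$, let $I(v)$ be the set of $j$ such that $v$ lies between $\gamma(\tau_{j-1})$ and $\gamma(\tau_j)$. For $j\in I(v)$ let
\[
r_j(v)=\sup\left\{\nu\in[\tau_{j-1},\tau_j]:\{\gamma(\nu)-v\}\{\gamma(\tau_{j-1})-v\}>0\right\}.
\]
This is the point at which the $j$th piece crosses the level $v$. It is a monotone function of $v$. Define
\[
q_v(\nu)=\operatorname{sign}\{\gamma(1)-v\}\prod_{j\in I(v)}\{\nu-r_j(v)\},
\]
where an empty product equals one. The norm $\|\cdot\|_1$ is submultiplicative, and each factor has norm at most $2$. So $\|q_v\|_1\le2^J$.

(a) Let $\nu\in[\tau_{j-1},\tau_j]$, and suppose that $q_v(\nu)\ne0$ and $\gamma(\nu)\ne v$. The sequence $\gamma(\tau_{j'})-v$ changes sign between $j'-1$ and $j'$ exactly when $j'\in I(v)$. Hence the sign of $\gamma(\tau_j)-v$ is that of $\gamma(1)-v$, reversed once for every $j'>j$ in $I(v)$. The sign of $\gamma(\nu)-v$ is reversed once more exactly when $j\in I(v)$ and $\nu<r_j(v)$. So there is one reversal for each root to the right of $\nu$, and $\gamma(\nu)-v$ has the sign of $q_v(\nu)$.

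(b) At most $J+1$ of the intervals $(v_{i-1},v_i)$ meet $\mathcal C$, and each of them contributes at most $2^{J+1}$. Across any other interval, neither $I(v)$ nor the leading sign changes. Replacing one factor at a time then gives
\[
\|q_{v_i}-q_{v_{i-1}}\|_1\le2^{J-1}\sum_{j\in I(v_i)}|r_j(v_i)-r_j(v_{i-1})| .
\]
As $r_j$ is monotone with values in $[\tau_{j-1},\tau_j]$, these terms add up to at most $2^{J-1}\sum_j(\tau_j-\tau_{j-1})=2^J$. Adding $\|q_{v_0}\|_1\le2^J$ proves (b).

(c) Now $\gamma$ is continuous. So each $r_j(v)$ is interior to its piece and solves $\gamma=v$, and the roots are distinct. Choose any $l$ of them, with $1\le l\le\alpha$. The divided difference of $\gamma$ at these roots and $\nu$ is bounded by $\|\gamma^{(l)}\|_\infty/l!\le L$. By the error formula for polynomial interpolation, $|\gamma(\nu)-v|$ is at most $L$ times the product of the distances from $\nu$ to the chosen roots.

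Put $x=|\gamma(\nu)-v|/(2L)\le1$ and $r=|I(v)|$. If $r=0$, then $|q_v(\nu)|=1\ge x$. If $1\le r\le\alpha$, we choose all the roots and get $|q_v(\nu)|\ge x$. If $r>\alpha$, we choose the $\alpha$ roots nearest to $\nu$. The product of their distances is at most $|q_v(\nu)|^{\alpha/r}$, so $|q_v(\nu)|\ge x^{r/\alpha}$. In all three cases $|q_v(\nu)|\ge x^{J/\alpha}$. Together with (a), this is (c).

(d) Suppose that some root is at distance less than $h$ from $\nu$. Then $(\nu-h,\nu+h)\cap[-1,1]$ contains a point where $\gamma\le v$ and a point where $\gamma\ge v$. Hence $|\gamma(\nu)-v|\le\osc(\nu,h)$. If there is no such root, then $|q_v(\nu)|\ge h^J$. In both cases (d) follows from (a). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:lower}}

In all parts $Y_t$ is Bernoulli with mean $m_t$. In (i) and (ii) we take $\theta=\sigma/\sqrt d$, with $\sigma$ uniform on $\{-1,1\}^d$.

(i) Let $X_t$ be $\sqrt d$ times a uniformly chosen coordinate vector. Let $R=1$, and let $g(\nu)=1/2+\nu/4$ on $[-1,1]$. With probability at least $1/2$, the coordinate chosen at time $t\le d/2$ has not occurred before. On that event $m_t$ equals $1/4$ or $3/4$ with equal probabilities, given all that the forecaster has seen. Thus $E(P_t-m_t)^2\ge1/32$ on average over $\sigma$.

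(ii) Let $X_t$ be $\sqrt d$ times the indicator vector of $A_t$. Let $R=J$ and
\[
g(\nu)=\tfrac12+\tfrac14\cos\{\pi(J-\nu)/2\}.
\]
This link has $J$ monotone pieces on $[-J,J]$, and Assumption A3 holds with $\alpha=J$ and $L=(2J)^J$. The index is $X_t^T\theta=\sum_{j\in A_t}\sigma_j$, and $(J-X_t^T\theta)/2$ counts the $j\in A_t$ with $\sigma_j=-1$. Hence $g(X_t^T\theta)=1/2+\frac14\prod_{j\in A_t}\sigma_j$. So the alternative in the conjecture is an instance of (\ref{model}).

Suppose that a polynomial-time forecaster had error at most $1/100$. We may clip its forecasts to $[0,1]$. Consider the test that rejects the null hypothesis when $n^{-1}\sum_t(Y_t-P_t)^2\le7/32$. Under the null hypothesis each term has conditional mean at least $1/4$. By the weak law for bounded martingale differences, the size tends to zero. Under the alternative the same law gives
\[
\frac1n\sum_t(Y_t-P_t)^2=\frac3{16}+\frac1n\sum_t(P_t-m_t)^2+o_p(1).
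\]
By Markov's inequality the average on the right is at most $1/40$ with probability at least $3/5$. Since $3/16+1/40<7/32$, the power is at least $3/5-o(1)$. This contradicts the conjecture.

(iii) Let $\varphi$ be the standard normal density, and let $\beta(\nu)=(1-\nu^2)_+^{2J}$. Define $f$ by
\[
f'=c\,\beta^{(J-1)}/\varphi,\qquad\int f\varphi=0,
\]
with $c>0$ so small that $|f|\le1$. Put $g=(1+f)/2$. This function is nonconstant, has $J$ bounded derivatives, and is constant on each side of $[-1,1]$. On $(-1,1)$, the function $\beta^{(J-1)}$ is $(1-\nu^2)^{J+1}$ times a polynomial of degree $J-1$. So $g$ has at most $J$ monotone pieces.

Let $h_j$ be the orthonormal Hermite polynomials, and let $f_j=\int fh_j\varphi$. Then $f_0=0$. For $1\le j<J$, integration by parts gives
\[
f_j=j^{-1/2}\int f'h_{j-1}\varphi=c\,j^{-1/2}\int\beta^{(J-1)}h_{j-1}=0 .
\]
Also $\sum_jf_j^2\le1$. The likelihood ratio of $\Pr_1$ to $\Pr_0$ is
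\[
\mathcal L=E_\theta\prod_t\{1+(2Y_t-1)f(X_t^T\theta)\}.
\]
Let $\mathcal L_K$ be its projection in $L^2(\Pr_0)$ on the statistics of degree at most $K$ in the covariates. Expand the product and each $f$ in Hermite polynomials, and recall that $E_0h_j(X_t^T\theta)h_{j'}(X_t^T\theta')=1\{j=j'\}(\theta^T\theta')^j$. A term involving $r$ observations has degree at least $Jr$. Therefore, with $\theta'$ an independent copy of $\theta$,
\[
E_0\mathcal L_K^2\le\sum_{0\le r\le K/J}\binom nrE|\theta^T\theta'|^{Jr}.
\]
For even $p$ we have $E|\theta^T\theta'|^p\le(p-1)!!\,d^{-p/2}$. With Lyapunov's inequality for odd $p$, this gives $E|\theta^T\theta'|^p\le(p/d)^{p/2}$ for every integer $p\ge1$. Hence $E_0\mathcal L_K^2\le\exp\{n(K/d)^{J/2}\}$. Finally, $E_1T-E_0T=E_0\{(\mathcal L_K-1)(T-E_0T)\}$, and the Cauchy--Schwarz inequality completes the proof. \hfill$\Box$

\section*{References}
\small
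\begin{description}
\setlength{\itemsep}{0pt}
\item Abascal, J., Guruswami, V. and Kothari, P. K. (2021). Strongly refuting all semi-random Boolean CSPs. \textit{Proc. SODA}. arXiv:2009.08032.
\item Alekhnovich, M. (2003). More on average case vs approximation complexity. \textit{Proc. FOCS}.
\item Azoury, K. S. and Warmuth, M. K. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. \textit{Machine Learning} \textbf{43} 211--246.
\item Bangachev, K., Bresler, G., Tiegel, S. and Vaikuntanathan, V. (2024). Near-optimal time-sparsity trade-offs for solving noisy linear equations. arXiv:2411.12512.
\item Barak, B. and Moitra, A. (2016). Noisy tensor completion via the sum-of-squares hierarchy. \textit{Proc. COLT} 417--445.
\item Ben Arous, G., Gheissari, R. and Jagannath, A. (2021). Online stochastic gradient descent on non-convex losses from high-dimensional inference. \textit{J. Mach. Learn. Res.} \textbf{22}.
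\item Bhatia, R. (1997). \emph{Matrix Analysis}. Springer, New York.
\item Coja-Oghlan, A., Goerdt, A. and Lanka, A. (2007). Strong refutation heuristics for random $k$-SAT. \textit{Combin. Probab. Comput.} \textbf{16} 5--28.
\item Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.
\item de Boor, C. (2001). \emph{A Practical Guide to Splines}. Springer, New York.
\item Dudeja, R. and Hsu, D. (2018). Learning single-index models in Gaussian space. \textit{Proc. COLT}.
\item Farina, G. and Perdomo, J. C. (2026). An efficient black-box reduction from online learning to multicalibration, and a new route to $\Phi$-regret minimization. arXiv:2604.19592.
\item Feige, U. (2002). Relations between average case complexity and approximation complexity. \textit{Proc. STOC}.
\item Globus-Harris, I., Harrison, D., Kearns, M., Roth, A. and Sorrell, J. (2023). Multicalibration as boosting for regression. \textit{Proc. ICML}.
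\item Gollakota, A., Gopalan, P., Klivans, A. R. and Stavropoulos, K. (2023). Agnostically learning single-index models using omnipredictors. \textit{Proc. NeurIPS}. arXiv:2306.10615.
\item Goranci, G., Kyng, R., Probst Gutenberg, M., Zhao, Y. and Z\"ocklein, G. (2026). An online sparsification algorithm from the book. arXiv:2607.23098.
\item H\"ardle, W., Hall, P. and Ichimura, H. (1993). Optimal smoothing in single-index models. \textit{Ann. Statist.} \textbf{21} 157--178.
\item Hazan, E., Kale, S. and Shalev-Shwartz, S. (2012). Near-optimal algorithms for online matrix prediction. \textit{Proc. COLT}. arXiv:1204.0136.
\item H\'ebert-Johnson, U., Kim, M., Reingold, O. and Rothblum, G. (2018). Multicalibration: calibration for the (computationally-identifiable) masses. \textit{Proc. ICML} 1939--1948.
\item Hristache, M., Juditsky, A. and Spokoiny, V. (2001). Direct estimation of the index coefficient in a single-index model. \textit{Ann. Statist.} \textbf{29} 595--623.
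\item Hu, L., Tian, K. and Yang, C. (2024). Omnipredicting single-index models with multi-index models. arXiv:2411.13083.
\item Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. \textit{J. Econometrics} \textbf{58} 71--120.
\item Kakade, S., Kalai, A. T., Kanade, V. and Shamir, O. (2011). Efficient learning of generalized linear and single index models with isotonic regression. \textit{Proc. NIPS}. arXiv:1104.2018.
\item Kalai, A. T. and Sastry, R. (2009). The Isotron algorithm: high-dimensional isotonic regression. \textit{Proc. COLT}.
\item Kothari, P. K., Mori, R., O'Donnell, R. and Witmer, D. (2017). Sum of squares lower bounds for refuting any CSP. \textit{Proc. STOC}.
\item Noarov, G. and Roth, A. (2026). Defensive boosting for online probabilistic forecasting. arXiv:2608.13554.
\item Rajaraman, N. and Han, Y. (2026). Interactive learning of single-index models via stochastic gradient descent. arXiv:2602.17876.
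\item Shalev-Shwartz, S., Shamir, O. and Sridharan, K. (2011). Learning kernel-based halfspaces with the 0-1 loss. \textit{SIAM J. Comput.} \textbf{40} 1623--1646.
\item Vovk, V. (2001). Competitive on-line statistics. \textit{Internat. Statist. Rev.} \textbf{69} 213--248.
\item Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. \textit{Proc. AISTATS}.
\item Wang, L. and Yang, L. (2007). Spline single-index prediction model. arXiv:0704.0302.
\item Xia, Y., Tong, H., Li, W. K. and Zhu, L. (2002). An adaptive estimation of dimension reduction space. \textit{J. R. Stat. Soc. Ser. B} \textbf{64} 363--410.
\end{description}

\end{document}
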